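\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem1*}{Theorem 1}
\newtheorem*{corollary2*}{Corollary 2}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\def\Z{\mathbb{Z}}
\def\G{\Gamma}
\def\a{\alpha}
\def\g{\gamma}
\def\e{\varepsilon}
\def\X{\mathcal{X}}
\def\Y{\mathcal{Y}}
\def\Hom{\operatorname{Hom}}

\begin{document}

\title[Algebraic fibrations of extensions without BNS invariants]{Algebraic fibrations of group extensions without BNS invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider an extension of finitely generated groups
\[ 1 \longrightarrow K \longrightarrow G \longrightarrow \G \longrightarrow 1 \]
with $b_1(G)>b_1(\G)>0$. A theorem of Friedl and Vidussi says that $G$ maps onto $\Z$ with finitely generated kernel. We give a one-page proof that uses no Bieri--Neumann--Strebel invariants, Cayley graphs or amalgamated products. It rests on two identities that hold in every group, and on the fact that finite generation passes to subgroups of finite index.
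\end{abstract}

\maketitle

\section{Introduction and Main Results}

In this note $G$ denotes a finitely generated group. An \textit{algebraic fibration} of $G$ is an epimorphism $G\to\Z$ whose kernel, the \textit{fiber}, is finitely generated; when one exists, $G$ is said to \textit{algebraically fiber}. The standard tool for finding fibrations is the Bieri--Neumann--Strebel (BNS) invariant $\Sigma^1(G)$, a subset of the sphere of characters of $G$. It is useful because of two theorems of \cite{BNS87}: the set $\Sigma^1(G)$ is open, and an epimorphism $\phi\colon G\to \Z$ is a fibration exactly when $[\phi]$ and $[-\phi]$ both lie in $\Sigma^1(G)$.

Suppose now that $G$ fits into a short exact sequence
\begin{equation}\label{eq:ses}
1 \longrightarrow K \longrightarrow G \stackrel{f}{\longrightarrow} \G \longrightarrow 1.
\end{equation}
Our purpose is to give a direct proof of the following result of Friedl and Vidussi \cite[Theorem~1]{FV23}.

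\begin{theorem1*}
If the groups $K$ and $G$ in \eqref{eq:ses} are finitely generated and $b_1(G)>b_1(\G)>0$, then $G$ algebraically fibers.
\end{theorem1*}

The case where $\G$ can be generated by $b_1(\G)$ elements is also due to Kropholler and Walsh \cite[Section~5]{KW22}. Both papers replace $G$ by an auxiliary group $K\rtimes F_m$, with $F_m$ free, which is an amalgam of $m$ mapping tori $K\rtimes\Z$. They perturb the obvious fibrations of mapping tori using the openness of $\Sigma^1$, assemble a fibration of the amalgam, and arrange that it descends to $G$. For general $\G$, the assembly in \cite{FV23} requires a special generating set of $\G$ and a new connectivity lemma for Cayley graphs of amalgams. Kochloukova and Vidussi \cite{KV23} later derived that lemma from a criterion for groups acting on trees, and extended the theorem to higher finiteness properties. Their survey \cite{KV24} follows the same route. All the proofs that we know of depend on the two theorems of \cite{BNS87} recalled above.

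The proof given here takes place inside $G$ and needs none of this. We pick two elements $a\in K$ and $t\in G$, and a homomorphism $\phi\colon G\to\Z$ with $\phi(t)=\phi(a^n)\neq 0$ for a large integer $n$. The subgroup $K\cap\ker\phi$ is generated by the conjugates of a finite set under the powers of $a$. We show that finitely many of these conjugates, together with $a^nt^{-1}$ and $a^{-n}t$, generate a subgroup normalized by $a$, which therefore contains them all. The quotient of $\ker\phi$ by $K\cap\ker\phi$ is a finite index subgroup of $\G$, so it accounts for only finitely many further generators. The argument also gives explicit generators of the fiber.

Several ingredients come from earlier work. The homomorphism $\phi$ is of the kind used in \cite{FV23,KW22}. The observation that its kernel has finite index image in $\G$ appears in \cite{KV23}, where it serves to control higher finiteness properties. Exhausting the kernel of a map to $\Z$ by subgroups generated by finitely many consecutive conjugates, and using relations to eliminate the outermost ones, is a classical technique; see \cite{BS78} and \cite{Br87}. Finally, our Lemma~\ref{lem:main} is an explicit form of a special case of the openness of the set of fibrations, a phenomenon that goes back to W.~Neumann \cite{Ne79}. What we add is the short direct proof of this lemma, and the remark that a single application of it, inside $G$, gives the whole theorem.

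The motivation for Theorem 1 in \cite{FV23} is geometric. Let $F\hookrightarrow X\to B$ be a surface bundle over a surface, with $F$ and $B$ closed, orientable and of positive genus. The homotopy exact sequence presents $\pi_1(X)$ as an extension of $\pi_1(B)$ by $\pi_1(F)$, and $b_1(B)>0$. So the following statement, which is \cite[Corollary~2]{FV23}, is a special case of Theorem 1 and now has an elementary proof as well.

\begin{corollary2*}
If $b_1(X)>b_1(B)$, then $\pi_1(X)$ algebraically fibers.
\end{corollary2*}

Friedl and Vidussi deduce from it that $\pi_1(X)$ is noncoherent when, in addition, both genera are at least $2$.

\section{Proofs}\label{sec:proofs}

We begin by translating the hypothesis on Betti numbers. We regard $K$ as a subgroup of $G$. The groups $\Hom(G,\Z)$ and $\Hom(\G,\Z)$ have ranks $b_1(G)$ and $b_1(\G)$, and composition with $f$ identifies the second with the subgroup of the first consisting of the homomorphisms that vanish on $K$. Hence $b_1(G)>b_1(\G)>0$ provides
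\begin{equation}\label{eq:hyp}
\begin{aligned}
&\text{a homomorphism } \g\colon G\to\Z \text{ with } \g(K)\neq 0, \text{ and}\\
&\text{an epimorphism } \a\colon G\to\Z \text{ with } \a(K)=0.
\end{aligned}
\end{equation}

The only result we quote is Schreier's lemma: a subgroup of index $e<\infty$ in a group generated by $s$ elements can be generated by $es$ elements. We write $[g,h]=ghg^{-1}h^{-1}$.

\begin{lemma}\label{lem:main}
Let $K\unlhd G$ be finitely generated, and let $\g\colon G\to\Z$ be a homomorphism with $\g(K)\neq0$. Put $L=K\cap\ker\g$, let $a\in K$ be such that $\g(a)$ generates $\g(K)$, and let $t\in G$. Then for every sufficiently large $n$ there is a finitely generated subgroup $L_n\leq L$ such that
\[ L\;\leq\; S:=\langle L_n,\ a^nt^{-1},\ a^{-n}t\rangle. \]
\end{lemma}

\begin{proof}
Multiplying each element of a finite generating set of $K$ by a suitable power of $a$, we obtain a finite set $\X\subset L$ with $K=\langle a,\X\rangle$. For $n\geq1$ put
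\[ L_n=\langle\, a^jxa^{-j} \mid x\in\X,\ |j|<n \,\rangle\leq L. \]
Moving the powers of $a$ to the right, we can write any element of $K$ as $wa^m$ with $w$ in some $L_n$, and this element lies in $L$ only if $m=0$. So $L$ is the increasing union of the $L_n$.

Let $\e$ and $\delta$ range over $\{\pm1\}$, and $x$ over $\X$. The finitely many elements
\begin{equation}\label{eq:finite}
t^{\e}xt^{-\e},\qquad [t^{\e},a^{\delta}]
\end{equation}
lie in $K$, because $K$ is normal, and they are killed by $\g$. So they lie in $L$, and hence in $L_n$ for all large $n$. Fix such an $n$ and put $u_\e=a^{\e n}t^{-\e}$, so that $S=\langle L_n,u_1,u_{-1}\rangle$. Since $u_\e t^\e=a^{\e n}$, we have
\begin{align}
a^{\e n}\,x\,a^{-\e n}&=u_\e\,(t^{\e}xt^{-\e})\,u_\e^{-1}\;\in\; S, \label{eq:one}\\
a^{\delta}\,u_\e\,a^{-\delta}&=u_\e\,[t^{\e},a^{\delta}]\;\in\; S. \label{eq:two}
\end{align}
By \eqref{eq:one} we have $a^\delta L_na^{-\delta}\leq L_{n+1}\leq S$. Together with \eqref{eq:two}, this gives $a^\delta Sa^{-\delta}\leq S$ for both signs $\delta$. As $S$ contains $\X$, it contains $a^j\X a^{-j}$ for all $j\in\Z$, and therefore it contains $L$.
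\end{proof}

We can now prove Theorem 1, in a form that names the fibration.

\begin{theorem}\label{thm:main}
Let $K$ and $G$ in \eqref{eq:ses} be finitely generated, and let $\g,\a$ be as in \eqref{eq:hyp}. Choose $a\in K$ such that $\g(a)$ generates $\g(K)$, and $t\in G$ with $\a(t)=1$. Then for every sufficiently large $n$ the homomorphism
\[ \phi=\g+\big(n\g(a)-\g(t)\big)\,\a\colon G\longrightarrow\Z \]
is nonzero and has finitely generated kernel. In particular, $G$ algebraically fibers.
\end{theorem}

\begin{proof}
Take $n$, $L$ and $S$ as in Lemma~\ref{lem:main}, and put $M=\ker\phi$. The map $\phi$ agrees with $\g$ on $K$, so $\phi(K)\neq0$ and $M\cap K=L$. Moreover $\phi(t)=\phi(a^n)$, so $a^nt^{-1}$ and $a^{-n}t$ lie in $M$. The finitely generated group $S$ thus satisfies
\[ M\cap K\leq S\leq M. \]

The index of $f(M)$ in $\G$ is $[G:MK]=[\phi(G):\phi(K)]$, which is finite since $\phi(K)\neq0$. As $\G$ is finitely generated, Schreier's lemma gives a finite set $\Y\subset M$ whose image generates $f(M)\cong M/(M\cap K)$. Then $M=\langle S,\Y\rangle$ is finitely generated. Identifying the infinite cyclic group $\phi(G)$ with $\Z$ turns $\phi$ into an algebraic fibration.
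\end{proof}

\begin{remarks}\leavevmode
\begin{enumerate}
\item The proof is explicit: any $n\geq 1$ for which $L_n$ contains the elements \eqref{eq:finite} will do. If $K$ and $\G$ are generated by $r$ and $s$ elements respectively, then the fiber is generated by at most
\[ (2n-1)r+2+|\g(a)|\,s \]
elements, because $[\phi(G):\phi(K)]\leq|\g(a)|$.

\item For example, let $G=\langle a,x\rangle\times\langle t,y\rangle$ be a product of two free groups of rank $2$, with $K$ the first factor, and let $\g$ and $\a$ be the exponent sums of $a$ and $t$. We can take $\X=\{x\}$, $n=1$ and $\Y=\{a^{-1}t,y\}$. The fiber is $\langle x,y,at^{-1}\rangle$. Here $L$ itself is a free group of infinite rank.

\item To compare with the earlier proofs, consider the mapping torus $H=\langle K,t\rangle\cong K\rtimes\Z$. We have $H=K\langle u_1\rangle$, hence $\ker(\phi|_H)=L\langle u_1\rangle=S$. So Lemma~\ref{lem:main} says that $\phi|_H$, whose direction is close to that of the fibration $\pm\a|_H$, again has finitely generated kernel. In \cite{FV23,KV23,KW22} this fact is obtained from the openness of $\Sigma^1(H)$; here it follows from the identities \eqref{eq:one} and \eqref{eq:two}. The argument concerns finite generation only, and we do not reprove the higher-dimensional results of \cite{KV23}.
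\end{enumerate}
\end{remarks}

\end{document}
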